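\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,upgreek}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\lb}[1]{[\![#1]\!]}
\newcommand{\Vt}{\widetilde V}
\newcommand{\Et}{\widetilde E}
\newcommand{\hh}{\widetilde h}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of Lens Hypergeometric $\uptau$-functions]{Classification of Lens Hypergeometric $\uptau$-functions for the Elliptic Discrete Painlev\'e Equation}
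\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all hypergeometric solutions of the lens Hirota equations of Kels and Yamazaki on the $E_8$ root lattice, for every $r\ge1$ and generic step. The normalised holomorphic $W(E_7)$-invariant solutions are explicit multiple integrals, parametrised by two arbitrary $W(E_7)$-invariant entire functions of seven variables. They are built from the elliptic hypergeometric integral and a new companion function, which has the same $W(E_7)$ symmetry and no additional poles. We also factorise the lens sum/integral into ordinary integrals, and show that the lens equations are a family of copies of the ordinary elliptic Painlev\'e equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The elliptic Painlev\'e equation is the most general equation in Sakai's classification \cite{Sakai}. It can be written as a system of bilinear equations for a $\uptau$-function on the $E_8$ root lattice, called the ORG system \cite{ORG,KMNOY}. Rains \cite{RainsR} found that certain multiple elliptic hypergeometric integrals satisfy such equations. Noumi \cite{Noumi} developed a theory of hypergeometric $\uptau$-functions, which vanish on one side of a hyperplane, and derived these integrals as a $W(E_7)$-invariant example (see \cite{Masuda} for the $q$-difference case).

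Kels and Yamazaki \cite{KY} introduced a lens version of the ORG system, which involves a positive integer $r$ and eight discrete variables. Their main theorem gives a $W(E_7)$-invariant hypergeometric solution in terms of a sum/integral of lens elliptic gamma functions \cite{BNY,Kels,SpiR}. They left open which Painlev\'e equation lies behind their system. A determinant solution for another lens background was recently proposed in \cite{CGS}.

In the elliptic case these constructions give one invariant solution, up to elementary transformations. However, the first non-trivial level of a hypergeometric $\uptau$-function obeys a linear system of rank two. Second solutions of this system are known to arise from shifts by a period and from modular transformations \cite{SpiE,RS}, but these operations move the poles, and the shifts also break the $W(E_7)$ symmetry.

The purpose of this paper is to find all hypergeometric solutions of the lens system, and to decide which are holomorphic and which are $W(E_7)$-invariant. The normalised solutions turn out to correspond one-to-one to pairs $(A,B)$ of functions of seven variables, and a solution has either property exactly when $A$ and $B$ have it. The solution of \cite{KY} comes from a single pair, which we compute. For the ordinary ORG system we obtain a second entire $W(E_7)$-invariant solution, and a uniqueness theorem for the solution of Rains and Noumi. The classification assumes, as in \cite{Noumi}, that the step is not a torsion point of the elliptic curve.

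The key ingredient is a companion $\Vt$ of the elliptic hypergeometric integral $V$. We construct it by cancelling the extra poles of a shifted integral with a sum of Appell--Lerch type (cf.\ \cite{Zwegers}) over the $E_7$ weight lattice. The Casoratian of $V$ and $\Vt$ has so few zeros that the two functions generate all holomorphic solutions.

Two further results connect the lens and ordinary theories. First, an explicit exponential factor turns the lens system into a family of ORG systems, with periods $1,r\sigma$ and step $\sigma+\tau$. This answers the question of \cite{KY}: no new Painlev\'e equation arises. (That discrete variables can be absorbed into theta functions of period $r\sigma$ is familiar for linear lens difference equations \cite{SpiR,MOY}.) Second, the lens sum/integral is a sum of two products of ordinary integrals. Factorisations of lens indices into holomorphic blocks were studied in \cite{NP}. Our formula is of that shape, with convergent elliptic hypergeometric integrals as blocks.

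The paper is arranged as follows. Section \ref{sec.fun} fixes notation for special functions. Section \ref{sec.int} constructs the companion function (Theorem \ref{thm.comp}) and states the factorisation (Theorem \ref{thm.fact}). Section \ref{sec.tau} reduces the lens system to the ORG system, whose $E_7$ structure is examined in Section \ref{sec.E7}. The main theorem (Theorem \ref{thm.main}) is stated in Section \ref{sec.main} and proved in Section \ref{sec.proof}. The factorisation is derived in the Appendix.

\section{Theta Functions and Elliptic Gamma Functions}\label{sec.fun}

\subsection{Ordinary Functions}

Write $e(z)=\exp(2\pi\ii z)$, $\N=\{0,1,\dots\}$, and
\[
(z;p_1,\dots,p_l)=\prod_{k\in\N^l}(1-zp_1^{k_1}\cdots p_l^{k_l}).
\]
A double sign in an argument stands for the product over both signs. Let $\im\rho,\im\delta>0$, $p=e(\rho)$ and $q=e(\delta)$. Put
\[
\theta_\rho(z)=(e(z);p)(p\,e(-z);p),\qquad [z]=[z]_\rho=e(-z/2)\,\theta_\rho(z),
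\]
and define $\theta_\delta$, $[z]_\delta$ in the same way with $q$. The brackets are odd, $\theta_\rho(z+\rho)=\theta_\rho(-z)=-e(-z)\theta_\rho(z)$, and
\begin{equation}\label{three}
[a\pm z][b\pm w]-[a\pm w][b\pm z]=[a\pm b][z\pm w].
\end{equation}
We also use the odd function $\br z=e(z^2/2\delta)[z]_\delta$. It satisfies
\begin{equation}\label{angle}
\begin{gathered}
\br{z+\delta}=-\br z,\qquad \br z=-2\pi\ii\,(q;q)^2z+O(z^2),\\
\br{z+\tfrac\delta2}=\frac{e(-\delta/8)}{(q;q)}\sum_{n\in\Z}(-1)^ne\Big(\frac{(z+n\delta)^2}{2\delta}\Big),
\end{gathered}
\end{equation}
where the last formula is Jacobi's triple product identity. The gamma functions
\[
\Gamma(z)=\frac{(pq\,e(-z);p,q)}{(e(z);p,q)},\qquad
\Gamma^+(z)=(e(z);p,q,q)(pq^2e(-z);p,q,q)
\]
satisfy
\begin{equation}\label{gamma}
\begin{gathered}
\Gamma(z+\delta)=\theta_\rho(z)\Gamma(z),\qquad \Gamma(z+\rho)=\theta_\delta(z)\Gamma(z),\qquad
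\frac1{\Gamma(\pm z)}=-[z]_\rho[z]_\delta,\\
\Gamma^+(z+\delta)=\Gamma(z)\Gamma^+(z),\qquad \Gamma^+(\rho+2\delta-z)=\Gamma^+(z).
\end{gathered}
\end{equation}
Note that $\Gamma^+$ has no zeros in the strip $0<\im z<\im(\rho+2\delta)$.

\subsection{Lens Functions}

For $\im\sigma,\im\tau>0$ and an integer $r\ge1$ we set
\begin{equation}\label{lenspar}
\rho=r\sigma,\qquad \rho'=r\tau,\qquad \delta=\sigma+\tau,
\end{equation}
so that $\rho+\rho'=r\delta$. A prime on an object means that $\rho$ is replaced by $\rho'$, with $\delta$ unchanged. The lens elliptic gamma function of \cite{KY} is
\begin{gather*}
\Gamma_r(z,k)=\exp(\phi_e(z,k))\,\Gamma(z+\sigma k)\,\Gamma'(z-\tau k+\rho'),\qquad k\in\Z,\\
\phi_e(z,k)=\frac{\pi\ii}{6r}k(k-r)\big(6z-3\delta+(1-\sigma+\tau)(r-2k)\big).
\end{gather*}
It is $r$-periodic in $k$. The bracket of \cite{KY}, written out in our notation, is a constant multiple of
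\begin{equation}\label{lensbr}
\lb{(z,k)}=(-1)^ke(\beta(z,k))\,[z+\sigma k],\qquad \beta(z,k)=\frac{2kz+(\sigma-1)k^2}{2r}.
\end{equation}

\section{Elliptic Hypergeometric Integral and its Companion}\label{sec.int}

In this section $\rho$ and $\delta$ are arbitrary points of the upper half plane.

\subsection{Root Lattices}

Let $v_0,\dots,v_7$ be the standard basis of $\C^8$, with bilinear form $(v_i|v_j)=\delta_{ij}$, and let $\phi=\frac12(v_0+\dots+v_7)$. The lattices that we need are
\begin{gather*}
Q(E_8)=\{m\in\Z^8\cup(\phi+\Z^8):(\phi|m)\in\Z\},\\
Q(E_7)=Q(E_8)\cap\phi^\perp,\qquad Q(A_7)=Q(E_7)\cap\Z^8 .
\end{gather*}
The group $W=W(E_7)$ is generated by $\mathfrak S_8$ and the reflection in $\alpha_0=\phi-v_0-v_1-v_2-v_3$. It contains the map $x\mapsto(\phi|x)\phi-x$. It is transitive on ordered pairs of roots of $E_7$ with inner product $0$, and on those with inner product $1$. It permutes the set $\Lambda$ of the $56$ vectors $v_i+v_j$, $\phi-v_i-v_j$ $(i<j)$.

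Put
\begin{gather*}
H_c=\{x\in\C^8:(\phi|x)=c\},\qquad H=H_{\rho+\delta},\qquad \Pi(x)=\prod_{i<j}\Gamma^+(x_i+x_j),\\
G(x)=e\Big(\frac{(x|x)}{2\delta}\Big),\qquad N(x)=G(x)\,e\Big(-\frac{\rho^2}{2\delta}-\frac\rho2-\delta\Big).
\end{gather*}
A point $x$ is \emph{generic} if $(\alpha|x)\notin\Z+\Z\rho+\Z\delta$ for all roots $\alpha\ne\pm\phi$ of $E_8$. Two points are \emph{adjacent}, and form an \emph{edge}, if they differ by $\delta$ times a root of $E_7$. Three mutually adjacent points form a \emph{triangle}.

\begin{rem}\label{rem.edge}
In $A_7$ and in $E_7$, any two roots are joined by a chain of roots with consecutive inner products $1$. Hence any two edges of $x+\delta Q(A_7)$, or of $x+\delta Q(E_7)$, are joined by a chain of triangles. So if a system of equations expresses the value of a function at each vertex of each triangle through the other two, then a solution is determined by its values on one edge.
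\end{rem}

\subsection{Elliptic Hypergeometric Integral}

For $x\in H$ define
\[
V(x)=\kappa\int\Delta(z;x)\,dz,\qquad \Delta(z;x)=\frac{\prod_{j=0}^7\Gamma(x_j\pm z)}{\Gamma(\pm2z)},\qquad \kappa=\frac{(p;p)(q;q)}2 .
\]
The contour is a loop in $\C/\Z$, homologous to $[0,1]$, which passes above the poles of the $\Gamma(x_j+z)$ and below those of the $\Gamma(x_j-z)$. We call such a contour \emph{separating}. The next proposition collects known facts.

\begin{prop}\label{prop.V}
(1) The function $E(x)=V(x)\prod_{i<j}(e(x_i+x_j);p,q)$ is entire on $H$, $W$-invariant and $Q(E_7)$-periodic.

(2) For each set $J=\{i,j,k\}$ of three indices, $f=V$ satisfies the contiguity relations
\begin{align}
\sum_{\mathrm{cyc}(i,j,k)}[x_j\pm x_k]\,e(-x_i)\,f(x+\delta v_i)&=0\qquad(x\in H_{\rho+\delta/2}),\label{up}\\
\sum_{i\in J}\gamma_i\,f(x-\delta v_i)&=0\qquad(x\in H_{\rho+3\delta/2}),\label{down}
\end{align}
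where $\gamma_i=e(\delta-x_i)\prod_{l\notin J}\theta_\rho(x_i+x_l-\delta)\big/\prod_{l\in J\setminus\{i\}}\theta_\rho(x_l-x_i)$.

(3) If $u_0+\dots+u_7=\rho+\delta$, then for all $a_1,a_2,b_1,b_2\in\C$,
\begin{multline}\label{det}
\det\Big(\kappa\int\Delta(z;u)[a_i\pm z]_\rho[b_k\pm z]_\delta\,dz\Big)_{i,k=1}^2\\
=[a_1\pm a_2]_\rho[b_1\pm b_2]_\delta\prod_{i<j}\Gamma(u_i+u_j).
\end{multline}
\end{prop}

\begin{proof}
Part (1) is due to Spiridonov \cite{SpiT} and Rains \cite{RainsT}; see \cite[Section 3]{BR} for this normalisation. Part (3) is the determinant form \cite{RS} of the type I beta integral on $C_2$ \cite{RainsT}.

We recall the proof of (2) (cf.\ \cite{RS}), because it will be reused. Relation \eqref{up} holds for the integrand, by \eqref{three}. For \eqref{down} let
\[
\psi(z)=\frac{e(-2z)\prod_{l\notin J}\theta_\rho(x_l+z)}{[2z]\prod_{i\in J}\theta_\rho(x_i-\delta-z)} .
\]
Like $1/\theta_\rho(a\pm z)$, this function is $1$-periodic and is multiplied by $e(2z+\rho)$ under $z\mapsto z+\rho$. The poles at half periods cancel in $\psi(z)+\psi(-z)$, and comparison of the other residues gives
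\[
\psi(z)+\psi(-z)=\sum_{i\in J}\frac{\gamma_i}{\theta_\rho(x_i-\delta\pm z)}.
\]
So the left side of \eqref{down} is $2\kappa\int\Delta\psi\,dz$. Now
\[
\Delta\psi=-e(-2z)[2z]_\delta\prod_{l\notin J}\Gamma(x_l+\delta+z)\Gamma(x_l-z)\prod_{i\in J}\Gamma(x_i+z)\Gamma(x_i-\delta-z)
\]
is odd under $z\mapsto-z-\delta$. This map exchanges the two families of poles, so the integral vanishes.
\end{proof}

The triangles of $x+\delta Q(A_7)$ are exactly those appearing in \eqref{up} and \eqref{down}. For generic $x$ all coefficients are non-zero, so Remark \ref{rem.edge} applies to the contiguity relations.

\subsection{\texorpdfstring{$W(E_7)$}{W(E7)}-Invariant Companion}

Fix indices $a\ne b$ and put $\lambda=v_b-v_a$, $\ell=(\lambda|x)+\rho$. For $x\in H$ define
\begin{equation}\label{h}
\begin{split}
h_{ab}(z;x)&=\frac{\prod_{j\ne a,b}\br{x_a+x_j-\rho}}{\br{\ell}}\,\frac{\br{x_b\pm z}}{\br{x_a-\rho\pm z}}\\
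&=N(x)\frac{\prod_{j\ne a,b}\theta_\delta(x_a+x_j-\rho)}{\theta_\delta(\ell)}\,\frac{\theta_\delta(x_b\pm z)}{\theta_\delta(x_a-\rho\pm z)} .
\end{split}
\end{equation}
The two forms agree because $\sum_jx_j=2\rho+2\delta$. The first shows that $h_{ab}$ is even and $\delta$-periodic in $z$, and $\delta Q(A_7)$-periodic in $x$. The second gives
\begin{equation}\label{U}
U_{ab}(x):=\kappa\int\Delta(z;x)h_{ab}(z;x)\,dz
=N(x)\frac{\prod_{j\ne a,b}\theta_\delta(x_a+x_j-\rho)}{\theta_\delta(\ell)}\,V(x+\rho\lambda).
\end{equation}
Here, and whenever $h_{ab}$ is inserted, the contour is separating for $x-\rho v_a$.

Let $\xi=x-\frac12(\phi|x)\phi$. For $k\in\Z$ let $Q_k=Q(E_7)+k(\omega-\frac12\phi)$, where $\omega\in\Lambda$. This set is $W$-stable and depends only on the parity of $k$. Define
\begin{gather*}
\Theta_k(x)=c_k\sum_{\mu\in Q_k}G(\xi+\delta\mu),\qquad
C^\lambda_k(x)=c_k\sum_{\mu\in Q_k}\frac{G(\xi+\delta\mu)}{1-e\big((\lambda|\xi+\delta\mu)+\rho+k\delta\big)},\\
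c_k=\frac{(-1)^k}{(q;q)^8}\,e\Big(-\frac{3\delta}4-\frac{(\rho+k\delta)^2}{4\delta}\Big).
\end{gather*}
Both series converge like theta series and are $\delta Q(E_7)$-periodic, and their quotients by $G$ are $Q(E_7)$-periodic. The shift $\mu\mapsto\mu+\lambda$ gives
\begin{equation}\label{Cshift}
C^\lambda_k-C^\lambda_{k-2}=\Theta_k .
\end{equation}
Finally put $C_{ab}=C^\lambda_{-1}+C^\lambda_{-2}$, $\hh_{ab}=h_{ab}-C_{ab}$, and
\[
\Vt_{ab}(x)=\kappa\int\Delta(z;x)\hh_{ab}(z;x)\,dz=U_{ab}(x)-C_{ab}(x)V(x).
\]

\begin{thm}\label{thm.comp}
The function $\Vt=\Vt_{ab}$ does not depend on $a,b$, and satisfies \eqref{up} and \eqref{down}. The function $\Et(x)=\Vt(x)\prod_{i<j}(e(x_i+x_j);p,q)$ is entire on $H$ and $W$-invariant, and $\Et/G$ is $Q(E_7)$-periodic. For $x\in H_{\rho+\delta/2}$ and $i\ne j$,
\begin{multline}\label{cas}
V(x+\delta v_i)\Vt(x+\delta v_j)-V(x+\delta v_j)\Vt(x+\delta v_i)\\
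=N(x)\,e(x_i+x_j+\tfrac\delta2)\,[x_i\pm x_j]\prod_{k<l}\Gamma(x_k+x_l).
\end{multline}
\end{thm}

We first establish the properties that hold for fixed $a,b$.

\begin{lem}\label{lem.poles}
The function $\theta_\delta(x_a-\rho\pm z)\hh_{ab}(z;x)$ is entire in $(z,x)$. The function $\Et_{ab}=\Vt_{ab}\prod_{i<j}(e(x_i+x_j);p,q)$ is entire and invariant under the stabiliser of $\lambda$ in $W$, and $\Et_{ab}/G$ is $Q(E_7)$-periodic.
\end{lem}

\begin{proof}
For the first statement we must show that the simple poles along $\ell\in\Z+\Z\delta$ cancel. Since $\hh_{ab}$ is $\delta Q(A_7)$-periodic and $\hh_{ab}/G$ is $Q(A_7)$-periodic, it suffices to treat $\ell=0$.

The six vectors $\varepsilon_j=v_j+\frac12(v_a+v_b-\phi)$, $j\ne a,b$, are orthonormal and orthogonal to $\lambda$ and $\phi$. The lattice $Q(E_7)\cap\lambda^\perp$ is the $D_6$ lattice spanned by the $\varepsilon_i\pm\varepsilon_j$, and $\frac12\lambda+\varepsilon_j\in Q_1$. The terms of $C_k^\lambda$ that are singular at $\ell=0$ have $(\lambda|\mu)=-k$. They are therefore given by
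\[
\mu=-\tfrac k2\lambda+\sum_jn_j\varepsilon_j,\qquad n\in\Z^6,\quad \sum_jn_j\equiv k\pmod 2 .
\]
Put $\eta_j=(\varepsilon_j|x)$. On $\ell=0$ we have $x_a+x_j-\rho=\eta_j+\delta/2$, and for these $\mu$,
\[
G(\xi+\delta\mu)=e\Big(\frac{(\rho+k\delta)^2}{4\delta}\Big)\prod_je\Big(\frac{(\eta_j+n_j\delta)^2}{2\delta}\Big).
\]
By \eqref{angle}, both $\ell\,C_{ab}$ and $\ell\,h_{ab}$ tend to $\prod_j\br{\eta_j+\delta/2}\big/(-2\pi\ii(q;q)^2)$. So the poles cancel.

Next, the $\omega\in\Lambda$ with $(\omega|\lambda)=1$ are $v_b+v_j$ and $\phi-v_a-v_j$ $(j\ne a,b)$. Thus \eqref{U} gives
\[
\Et_{ab}(x)=\frac{N(x)E(x+\rho\lambda)}{\theta_\delta(\ell)}\prod_{\omega\in\Lambda,\ (\omega|\lambda)=1}\big(e((\omega|x));q\big)-C_{ab}(x)E(x).
\]
The invariance and periodicity can be read off from this formula and Proposition \ref{prop.V}(1). The only possible poles lie along $\ell\in\Z+\Z\delta$. At a general point of such a hyperplane a separating contour exists and $\hh_{ab}$ is regular, so there is no pole.
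\end{proof}

On $H$ the quotient $\Gamma^+((\omega|x))/(e((\omega|x));p,q)$ is entire and unchanged by $\omega\mapsto\phi-\omega$. Hence $\Pi(x)/\prod_{i<j}(e(x_i+x_j);p,q)$ is entire and $W$-invariant. In particular $\Phi=\Pi V$ and $\widetilde\Phi=\Pi\Vt_{ab}$ are entire. For $x\in H$ put
\[
\cW_{ij}(x)=\Phi(x)\widetilde\Phi(x+\delta v_j-\delta v_i)-\Phi(x+\delta v_j-\delta v_i)\widetilde\Phi(x).
\]

\begin{lem}\label{lem.cas}
Let $i,j$ range over distinct indices outside $\{a,b\}$. Then \eqref{cas} holds for $\Vt_{ab}$, and $\cW_{ij}(x)\ne0$ for generic $x$. No irreducible hypersurface of $H$ lies in the zero sets of all the functions $\cW_{ij}(x+\delta\mu)$, $\mu\in Q(A_7)$.
\end{lem}

\begin{proof}
In \eqref{cas} we may replace $\Vt_{ab}$ by $U_{ab}$, by the periodicity of $C_{ab}$. Put $u=x-\rho v_a$. Then $\Delta(z;x+\delta v_i)=\Delta(z;u)\theta_\rho(x_i\pm z)\theta_\delta(u_a\pm z)$, and by \eqref{h},
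\[
h_{ab}(z;x+\delta v_i)=-N(x)e(\tfrac\delta2-u_a)\frac{\prod_{l\ne a,b}\theta_\delta(u_a+u_l)}{\theta_\delta(u_b-u_a)}\,\frac{\theta_\delta(u_b\pm z)}{\theta_\delta(u_a\pm z)} .
\]
Apply \eqref{det} with $(a_1,a_2,b_1,b_2)=(x_i,x_j,u_a,u_b)$. Using $[u_a\pm u_b]_\delta=-e(-u_b)\theta_\delta(u_b\pm u_a)$ and $\theta_\delta(u_a+u_l)\Gamma(u_a+u_l)=\Gamma(x_a+x_l)$, we get \eqref{cas}.

By \eqref{cas} and \eqref{gamma}, $\cW_{ij}(x+\delta v_i)$ is a nowhere vanishing function times
\[
[x_i-x_j]\prod_{k<l}\Gamma^+(x_k+x_l+n_1\delta)\,\Gamma^+(x_k+x_l+n_2\delta).
\]
Here $(n_1,n_2)$ is $(0,1)$, $(1,1)$ or $(1,2)$, according as $\{k,l\}$ has $0$, $1$ or $2$ elements in common with $\{i,j\}$. So the zero set is a union of hyperplanes, none containing a generic point. A hyperplane $x_i-x_j=\mathrm{const}$ is avoided by choosing another pair $i,j$. The factor belonging to $k,l$ has no zeros while $x_k+x_l$ lies in a certain horizontal strip, of width at least $\im(\rho+\delta)>\im\delta$. Every hyperplane $x_k+x_l=\mathrm{const}$ has a translate by $\delta Q(A_7)$ in that strip.
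\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.comp}]
Since $\hh_{ab}$ is even and $\delta$-periodic in $z$ and $\delta Q(A_7)$-periodic in $x$, the proof of Proposition \ref{prop.V}(2) applies to $\Vt_{ab}$.

Let $\pi$ be a transposition, $(c,d)=(\pi a,\pi b)$, and $f=\Vt_{ab}-\Vt_{cd}$. The right side of \eqref{cas} does not involve $a,b$. So the Casoratian of $V$ and $f$ vanishes for $i,j\notin\{a,b,c,d\}$. By Remark \ref{rem.edge}, $f=\vartheta V$ with $\vartheta$ meromorphic and $\delta Q(A_7)$-periodic. For all $\mu\in Q(A_7)$ and $i,j\notin\{a,b\}$, the product $\vartheta(x)\cW_{ij}(x+\delta\mu)$ is a Casoratian of the entire functions $\Pi f$ and $\widetilde\Phi$. Hence $\vartheta$ is entire, by Lemma \ref{lem.cas}.

As $\vartheta/G$ is $Q(A_7)$-periodic, $\vartheta$ has a Fourier expansion $\sum_\mu\vartheta_\mu G(\xi+\delta\mu)$ over the dual lattice of $Q(A_7)$. By $\delta Q(A_7)$-periodicity, $\vartheta_\mu$ depends only on $\mu$ modulo $Q(A_7)$. Each such class is $\mathfrak S_8$-stable, so $\vartheta$ is symmetric. But $V$ is even and $f$ is odd under $\pi$. Therefore $\vartheta=0$.

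Thus all $\Vt_{ab}$ coincide, and $\Vt$ is symmetric. For $a,b\le3$ the reflection in $\alpha_0$ fixes $\lambda$, so it preserves $\Et$. Hence $\Et$ is $W$-invariant. The remaining statements are in Lemmas \ref{lem.poles} and \ref{lem.cas}.
\end{proof}

\subsection{Factorisation of the Sum/Integral}

Take the parameters \eqref{lenspar}. For $x\in H_\delta$ and $m\in Q(E_8)\cap H_r$, the sum/integral of \cite{KY} is
\[
I(x,m)=\frac{(p;p)(p';p')}2\sum_{k\in(m_0+\Z)/r\Z}\int\frac{\prod_{j=0}^7\Gamma_r(x_j\pm z,m_j\pm k)}{\Gamma_r(\pm2z,\pm2k)}\,dz,
\]
with a separating contour in each term. Introduce the variables
\begin{equation}\label{ys}
y=x+\sigma m,\qquad s=x-\tau m+\rho'\phi .
\end{equation}
They lie in $H$ and $H'=H_{\rho'+\delta}$ respectively.

\begin{thm}\label{thm.fact}
Let $\hat I(x,m)=N'(s)\exp\big(-2\sum_j\phi_e(x_j,m_j)\big)I(x,m)$, and let $\vartheta_r=\sum_{k=1}^{r-1}\Theta'_{-k}$. Then for any $a\ne b$,
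\begin{align}
\hat I(x,m)&=V(y)\,U'_{ab}(s)+(-1)^rU_{ba}(y)\,V'(s)\label{fact1}\\
&=V(y)\big(\Vt'(s)+\vartheta_r(s)V'(s)\big)+(-1)^r\,\Vt(y)V'(s).\label{fact2}
\end{align}
\end{thm}

The proof is given in Appendix \ref{app}. For $r=1$ we have $\vartheta_1=0$, and the theorem expresses the ordinary integral with periods $(\sigma,\tau)$ through those with periods $(\sigma,\sigma+\tau)$ and $(\tau,\sigma+\tau)$.

\section{\texorpdfstring{$\uptau$-function on the $E_8$ Root Lattice}{Tau-function on the E8 Root Lattice}}\label{sec.tau}

\subsection{Hirota Equations}

A \emph{frame} (a $C_3$-frame of \cite{Noumi}) is an orthonormal triple $a_0,a_1,a_2$ such that all $a_i\pm a_j$ lie in $Q(E_8)$, including $2a_i$. An \emph{ORG $\uptau$-function} is a function on a $\delta Q(E_8)$-stable subset of $\C^8$ that satisfies, for every frame,
\begin{equation}\label{ORG}
\sum_{\mathrm{cyc}(0,1,2)}[(a_1\pm a_2|y)]\,\uptau(y\pm a_0\delta)=0 .
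\end{equation}

The lens system is defined on $D=\bigsqcup_{n\in\Z}D_n$, where
\[
D_n=\{X=(x,m):x\in H_{\sigma+n\tau},\ m\in Q(E_8)\cap H_{n+r-1}\}.
\]
Write $aT=(\tau a,a)$ and $(a|X)=((a|x),(a|m))$. A \emph{lens $\uptau$-function} \cite{KY} is a function on $D$ that satisfies
\begin{equation}\label{lens}
\sum_{\mathrm{cyc}(0,1,2)}\lb{(a_1\pm a_2|X)}\,\uptau(X\pm a_0T)=0
\end{equation}
for every frame and every $X$ with $X+a_0T\in D$. We write $\uptau^{(n)}$ for its restriction to $D_n$. The group $W$ acts on $x$ and $m$ simultaneously.

\begin{definition}
A meromorphic lens $\uptau$-function is \emph{hypergeometric} if $\uptau^{(n)}=0$ for $n<0$, $\uptau^{(0)}$ does not vanish identically on any component of $D_0$, and $\uptau^{(1)}\not\equiv0$.
\end{definition}

\subsection{Reduction to the ORG System}

Use \eqref{ys} on all of $D$. On $D_n$ we have $y\in H_{\rho+n\delta}$ and $s\in H'$, and $(s,m)$ identifies $D$ with $H'\times Q(E_8)$. The shift by $aT$ fixes $s$ and sends $y=s-\rho'\phi+\delta m$ to $y+a\delta$. Define
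\[
P(X)=\frac{(m|m)}{8r}\Big(4(m|x)+(\sigma-2\tau-1)(m|m)\Big).
\]

\begin{prop}\label{prop.red}
A function $\uptau$ on $D$ satisfies \eqref{lens} if and only if, for each fixed $s$, the function $e(-P)\uptau$ of $y\in s-\rho'\phi+\delta Q(E_8)$ satisfies \eqref{ORG}.
\end{prop}

\begin{proof}
Put $\beta_i=\beta((a_i|X))$. As $\beta$ is a quadratic form, \eqref{lensbr} gives
\[
\lb{(a_1\pm a_2|X)}=(-1)^{(2a_1|m)}e(2\beta_1+2\beta_2)\,[(a_1\pm a_2|y)].
\]
The sign is the same in all three terms, since $(a_i-a_j|m)\in\Z$. The vector $x^\circ=x-\tau m$ is fixed by the shifts, and
\[
rP=\tfrac12(m|m)(m|x^\circ)+\tfrac18(\sigma+2\tau-1)(m|m)^2 .
\]
It follows that for every unit vector $a$, up to terms independent of $a$,
\[
P(X+aT)+P(X-aT)=\frac{2(a|m)(a|x^\circ)+(\sigma+2\tau-1)(a|m)^2}r=2\beta((a|X)).
\]
So the three terms of \eqref{lens} are those of \eqref{ORG} times a common non-zero factor.
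\end{proof}

Let $\mathcal M^\times$ be the group of non-zero meromorphic functions on $H'$. A \emph{gauge factor} is a function
\[
g(X)=g_0(s)\,g_1(s)^{(m|m)/2}\,\chi(m)(s),
\]
where $g_0,g_1\in\mathcal M^\times$ and $\chi:Q(E_8)\to\mathcal M^\times$ is a homomorphism. The product $g(X+a_iT)g(X-a_iT)$ does not depend on $i$, so multiplication by $g$ preserves \eqref{lens}. Solutions related in this way are \emph{gauge equivalent}.

\section{Decomposition into \texorpdfstring{$E_7$}{E7}-Orbits}\label{sec.E7}

From now on we assume that
\begin{equation}\label{gen}
k\delta\notin\Z+\Z\rho\qquad(k=1,2,\dots).
\end{equation}
For an ORG $\uptau$-function, $\uptau^{(n)}$ denotes the restriction to $H_{\rho+n\delta}$. Up to order and signs, the frames form four $W$-orbits $\I,\II_0,\II_1,\II_2$. The values $(\phi|a_i)$ on them are $(\frac12,\frac12,\frac12)$, $(0,0,0)$, $(1,0,0)$ and $(1,1,0)$ \cite[Proposition 3.2]{Noumi}. Thus $(v_0,v_1,v_2)$ has type $\I$, and
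\begin{equation}\label{frame}
\begin{gathered}
a_0=\tfrac12(v_4+v_5+v_6+v_7),\\
a_1=\tfrac12(v_0+v_1-v_2-v_3),\qquad a_2=\tfrac12(v_0-v_1+v_2-v_3)
\end{gathered}
\end{equation}
has type $\II_1$. We write $(\I)_{n+1/2}$ and $(\II_k)_n$ for the equations \eqref{ORG} of the given type with $y\in H_{\rho+(n+1/2)\delta}$ and $y\in H_{\rho+n\delta}$ respectively. We use the following existence theorem.

\begin{prop}[{\cite[Theorem 4.2]{Noumi}}]\label{prop.noumi}
Let $\uptau^{(0)},\uptau^{(1)}$ be non-zero meromorphic functions on $H_\rho,H_{\rho+\delta}$, and put $\uptau^{(n)}=0$ for $n<0$. If all equations $(\II_1)_0$ and $(\I)_{1/2}$ hold, then these data extend to a unique meromorphic ORG $\uptau$-function on $\bigsqcup_nH_{\rho+n\delta}$.
\end{prop}

We also need uniqueness on a single orbit, where the function may have zeros.

\begin{lem}\label{lem.orbit}
Let $y_0\in H$ be generic. Let $\uptau$ be an ORG $\uptau$-function on $y_0+\delta Q(E_8)$, with $\uptau^{(n)}=0$ for $n<0$ and $\uptau^{(0)}$ nowhere zero. Then $\uptau^{(1)}$ is determined by $\uptau^{(0)}$ and its own values on one edge. If $\uptau^{(1)}\not\equiv0$, then no $\uptau^{(n)}$ with $n\ge0$ vanishes at two adjacent points, and $\uptau$ is determined by $\uptau^{(0)}$ and $\uptau^{(1)}$.
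\end{lem}

\begin{proof}
By genericity and \eqref{gen}, all brackets below are non-zero. Suppose that $\uptau^{(n)}$ has no adjacent zeros. The equation $(\I)_{n+1/2}$ for $(v_0,v_1,v_2)$ expresses $\uptau^{(n+1)}(y)$ linearly through the values at $y+\delta(v_1-v_0)$ and $y+\delta(v_2-v_0)$, provided that $\uptau^{(n)}(y-2\delta v_0)\ne0$. The frame obtained by reflection in $\alpha_0$ does the same for the same triangle, provided that $\uptau^{(n)}(y-2\delta v_0-\delta\alpha_0)\ne0$. One of these two conditions holds. By $W$-covariance and Remark \ref{rem.edge}, $\uptau^{(n+1)}$ is determined by its values on an edge, and is zero if these vanish.

Suppose that $n\ge1$ and $\uptau^{(n+1)}\equiv0$. With the notation \eqref{frame}, the equation $(\II_2)_n$ for $(a_0,\phi-a_0,a_1)$ gives, for all $y$ on level $n$,
\[
\uptau^{(n)}(y)\,\uptau^{(n)}(y+\delta(v_0+v_1-v_2-v_3))=0 .
\]
The same holds with $v_4$ in place of $v_3$. Taking $\uptau^{(n)}(y)\ne0$ produces two adjacent zeros, a contradiction. By induction no level $n\ge0$ has adjacent zeros.

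Finally, $(\II_1)_n$ determines $\uptau^{(n+1)}(y)$ if $\uptau^{(n-1)}$ is non-zero at $y-\delta(v_4+v_5+v_6+v_7)$, or at the adjacent point $y-\delta(v_3+v_5+v_6+v_7)$.
\end{proof}

\section{\texorpdfstring{Hypergeometric $\uptau$-Functions}{Hypergeometric Tau-Functions}}\label{sec.main}

\subsection{Main Theorem}

Fix $a\ne b$ and write $\hh=\hh_{ab}$. For $n\ge0$ and $y\in H_{\rho+n\delta}$ put
\[
t=y-(n-1)\delta\phi,\qquad \hat t=t+2(n-1)\delta v_0\in H .
\]
For $A,B\in\C$ define
\begin{multline}\label{Tn}
\cT_n(y;A,B)=p^{\binom n2}G(y)^{-n}\,\Pi(t)\\
\times\frac{\kappa^n}{n!}\int\prod_{i<j}[z_i\pm z_j]^2\prod_{i=1}^n\Delta(z_i;t)\big(A+B\,\hh(z_i;\hat t)\big)\,dz_i ,
\end{multline}
and put $\cT_n=0$ for $n<0$. The function $\cT_n$ is a homogeneous polynomial of degree $n$ in $A,B$. For $B=0$ the integral is that of \cite{RainsR,Noumi}. The first two cases are
\begin{equation}\label{T01}
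\cT_0(y)=\Pi(y+\delta\phi),\qquad \cT_1(y;A,B)=G(y)^{-1}\big(A\Phi(y)+B\widetilde\Phi(y)\big).
\end{equation}
For meromorphic functions $A,B$ on $H'$, not both zero, define $\uptau_{A,B}$ on $D$ by
\begin{equation}\label{tauAB}
\boxed{\ \uptau^{(n)}_{A,B}(X)=e(P(X))\,\cT_n\big(y;A(s),B(s)\big)\ }
\end{equation}

\begin{thm}\label{thm.main}
Let $r\ge1$, and let the parameters \eqref{lenspar} satisfy \eqref{gen}.

(1) The hypergeometric lens $\uptau$-functions with $\uptau^{(0)}=e(P)\cT_0(y)$ are exactly the functions $\uptau_{A,B}$, and $\uptau_{A,B}$ determines $A$ and $B$.

(2) The function $\uptau_{A,B}$ is holomorphic on $D$ if and only if $A$ and $B$ are entire. It is $W(E_7)$-invariant if and only if $A$ and $B$ are $W(E_7)$-invariant.

(3) Every hypergeometric lens $\uptau$-function is gauge equivalent to some $\uptau_{A,B}$. The functions $\uptau_{A_1,B_1}$ and $\uptau_{A_2,B_2}$ are gauge equivalent if and only if $A_1B_2=A_2B_1$.
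\end{thm}

\subsection{Special Cases}

Theorem \ref{thm.fact} locates the solution of Kels and Yamazaki in this family.

\begin{cor}\label{cor.KY}
Let $A=\Pi'(\Vt'+\vartheta_rV')$ and $B=(-1)^r\Pi'V'$. Then $\uptau_{A,B}$ is holomorphic and $W(E_7)$-invariant, and
\[
\uptau^{(0)}_{A,B}=e(P)\,\Pi(y+\delta\phi),\qquad \uptau^{(1)}_{A,B}=e(P)\,G(y)^{-1}\Pi(y)\,\Pi'(s)\,\hat I(x,m).
\]
\end{cor}

\begin{proof}
The functions $A,B$ are entire and $W$-invariant by Proposition \ref{prop.V} and Theorem \ref{thm.comp}. Now use Theorem \ref{thm.main}, \eqref{T01} and \eqref{fact2}.
\end{proof}

Up to exponentials of polynomials in $X$, these are the initial data of \cite[Theorem 1]{KY}, with the auxiliary parameter $\mu$ of that paper equal to $\sigma+\tau$. Since $B\ne0$, this solution is not gauge equivalent to $\uptau_{1,0}$, which comes from the integrals of Rains and Noumi. This is so even for $r=1$.

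The same method classifies the solutions of the ordinary system. We say that an ORG $\uptau$-function has \emph{index} $l\in\Z$ if $G^{1-l}\uptau^{(1)}$ is $Q(E_7)$-periodic.

\begin{cor}\label{cor.ORG}
Let $\rho,\delta$ be any points of the upper half plane that satisfy \eqref{gen}. The holomorphic ORG $\uptau$-functions on $\bigsqcup_nH_{\rho+n\delta}$ with $\uptau^{(n)}=0$ $(n<0)$, $\uptau^{(0)}=\cT_0$ and $\uptau^{(1)}\not\equiv0$ are exactly
\[
\uptau^{(n)}(y)=\cT_n\big(y;A(\hat t),B(\hat t)\big),
\]
where $A,B$ are $\delta Q(E_7)$-periodic entire functions on $H$, not both zero. Such a solution is $W$-invariant if and only if $A$ and $B$ are. The only solutions of index $0$ are $\cT_n(y;A,0)$ with $A$ constant. The functions $\uptau^{(1)}$ of the $W$-invariant solutions of index $l$, together with $0$, form a vector space whose dimension is the coefficient of $z^l$ in
\[
\frac{1+z}{(1-z)^2(1-z^2)^3(1-z^3)^2(1-z^4)} .
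\]
\end{cor}

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

\subsection{Bilinear Identities}

\begin{prop}\label{prop.T}
For constants $(A,B)\ne(0,0)$, the functions $\cT_n(y;A,B)$ form a $W$-invariant ORG $\uptau$-function.
\end{prop}

\begin{proof}
We first verify $(\II_1)_n$, $n\ge0$, for the frame \eqref{frame}, by the determinant method of \cite{RainsR,Noumi}. Let $y\in H_{\rho+n\delta}$, and now put $t=y+\delta a_0-n\delta\phi$. The parameters in \eqref{Tn} at the points $y+\delta a_0$, $y-\delta a_0$, $y\pm\delta a_1$, $y\pm\delta a_2$ are $t$ plus $\delta$ times, respectively,
\[
0,\qquad v_0+v_1+v_2+v_3,\qquad v_0+v_1,\ \ v_2+v_3,\qquad v_0+v_2,\ \ v_1+v_3 .
\]
By periodicity, the factor $A+B\hh$ is the same at all six points. Let $J_k[f]$ denote the $k$-fold integral in the second line of \eqref{Tn}, with this $t$ and this factor, and with $\prod_if(z_i)$ inserted. Put $f_i=[t_i\pm z]$ and $c=[t_0\pm t_3][t_1\pm t_2]$. The Vandermonde determinant, \eqref{three} and Andr\'eief's identity give
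\[
\det\big(J_1[f\,f_0^{k-1-i}f_3^{\,i}f_1^{k-1-j}f_2^{\,j}]\big)_{i,j=0}^{k-1}=c^{\binom k2}J_k[f].
\]
With $J_{-1}=0$, the Desnanot--Jacobi identity then yields
\begin{equation}\label{fay}
c\,J_{n+1}[1]\,J_{n-1}[f_0f_1f_2f_3]=J_n[f_0f_1]J_n[f_2f_3]-J_n[f_0f_2]J_n[f_1f_3].
\end{equation}

Write $S=t_0+t_1+t_2+t_3$ and $\theta_{ij}=\theta_\rho(t_i+t_j)$. The shift $t_i\mapsto t_i+\delta$ multiplies $\Delta$ by $e(t_i)f_i$. Also $\Gamma^+(z)\Gamma^+(z+2\delta)=\theta_\rho(z)\Gamma^+(z+\delta)^2$ and $2(a_0|y)=2\rho-S$. Hence the three products of $\cT$'s in \eqref{ORG} are, up to a common factor,
\begin{gather*}
e(-\rho)\prod_{i<j\le3}\theta_{ij}\cdot J_{n+1}[1]J_{n-1}[f_0f_1f_2f_3],\\
\theta_{01}\theta_{23}\,J_n[f_0f_1]J_n[f_2f_3],\qquad \theta_{02}\theta_{13}\,J_n[f_0f_2]J_n[f_1f_3].
\end{gather*}
Their coefficients in \eqref{ORG} are
\[
[t_0-t_3][t_1-t_2],\qquad -e(\tfrac S2-\rho)\theta_{02}\theta_{13},\qquad e(\tfrac S2-\rho)\theta_{01}\theta_{23}.
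\]
Since $e(-S/2)\theta_{03}\theta_{12}=[t_0+t_3][t_1+t_2]$, the equation reduces to \eqref{fay}.

Next we check the hypotheses of Proposition \ref{prop.noumi}. On $H_\rho$ the function $\Gamma^+(\delta+(\omega|y))$ is unchanged by $\omega\mapsto\phi-\omega$, so $\cT_0$ is $W$-invariant. So is $\cT_1$, by Proposition \ref{prop.V} and Theorem \ref{thm.comp}, and $\cT_1\not\equiv0$ by \eqref{cas}. It therefore suffices to check one frame of each type. The equation $(\II_1)_0$ was verified above. In $(\I)_{1/2}$ for $(v_0,v_1,v_2)$, the product $\cT_0(y-\delta v_i)\Pi(y+\delta v_i)$ is independent of $i$, and $G(y+\delta v_i)=G(y)e(y_i+\delta/2)$. So this equation is \eqref{up} for $f=AV+B\Vt$.

We obtain an ORG $\uptau$-function $\uptau$ with initial data $\cT_0,\cT_1$. It is $W$-invariant by uniqueness, and no $\uptau^{(n)}$ with $n\ge0$ vanishes identically, by Lemma \ref{lem.orbit}. Both $\uptau^{(n)}$ and $\cT_n$ obey the recurrence $(\II_1)_n$ for the frame \eqref{frame}, so they coincide.
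\end{proof}

\subsection{Holomorphy}

\begin{prop}\label{prop.entire}
For all constants $A,B$, the function $\cT_n(y;A,B)$ is entire on $H_{\rho+n\delta}$.
\end{prop}

\begin{proof}
Let $t=y-(n-1)\delta\phi$ and $t^*=t-\rho v_a$. By Lemma \ref{lem.poles}, the integrand of \eqref{Tn} is $\prod_i\Delta(z_i;t^*)$ times an entire function. So $\cT_n$ is holomorphic wherever a separating contour exists. This means away from the hyperplanes
\[
t^*_i+t^*_j\in\Sigma:=\Z-\N\rho-\N\delta\qquad(i\le j).
\]
Hyperplanes belonging to different pairs $(i,j)$ are not parallel.

Suppose that $t_i+t_j=c$ is a polar hyperplane. The polar set is $W$-invariant by Proposition \ref{prop.T}, so we may assume that $a\notin\{i,j\}$. Then $c\in\Sigma$. The element $y\mapsto(\phi|y)\phi-y$ of $W$ maps this hyperplane to $t_i+t_j=\rho+(2-n)\delta-c$, so this constant lies in $\Sigma$ too. Adding the two constants gives $k\rho+l\delta\in\Z$ for some integers $k\ge1$ and $l$. This is impossible for $l=0$ because $\im\rho>0$, and for $l\ne0$ by \eqref{gen}.
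\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Theorem \ref{thm.main}(1),(2)]
By Propositions \ref{prop.red} and \ref{prop.T}, $\uptau_{A,B}$ is a lens $\uptau$-function. It is hypergeometric because $\Phi$ and $\widetilde\Phi$ are independent on generic orbits. If $A,B$ are entire, it is holomorphic by Proposition \ref{prop.entire}. If $A,B$ are $W$-invariant, so is $\uptau_{A,B}$, since $P$ and $\cT_n$ are invariant.

Conversely, let $\uptau$ be hypergeometric with $\uptau^{(0)}=e(P)\cT_0$. For $s$ outside a countable union of hypersurfaces, $e(-P)\uptau$ is an ORG $\uptau$-function on a generic orbit, and is not identically zero on level one. There $\Phi$ and $\widetilde\Phi$ are independent on an edge, by Lemma \ref{lem.cas}. So Lemma \ref{lem.orbit} gives unique numbers $A(s),B(s)$ with
\[
G(y)\,e(-P(X))\,\uptau^{(1)}(X)=A(s)\Phi(y)+B(s)\widetilde\Phi(y)
\]
for all $m\in Q(E_8)\cap H_r$. It also shows that $\uptau$ agrees with \eqref{tauAB} on the whole orbit.

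Apply Cramer's rule at $m$ and $m+v_j-v_i$. It expresses $A$ and $B$ as quotients with denominator $\cW_{ij}(s-\rho'\phi+\delta m)$. The numerators are meromorphic in $s$, and entire if $\uptau^{(1)}$ is holomorphic. Hence $A,B$ are meromorphic and $\uptau=\uptau_{A,B}$. If $\uptau^{(1)}$ is holomorphic, a polar hypersurface of $A$ or $B$ would lie in the zero sets of all these denominators, which Lemma \ref{lem.cas} excludes. If $\uptau$ is $W$-invariant, then so are $A$ and $B$, by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(3)]
Let $\uptau$ be hypergeometric. Regard $u=\uptau^{(0)}/(e(P)\cT_0)$ as a map $m\mapsto u(m)\in\mathcal M^\times$. For a root $\alpha$ of $E_7$ put $\partial_\alpha u(m)=u(m+\alpha)/u(m)$. The equations $(\II_1)_0$ say that $\partial_\alpha\partial_\gamma u=1$ for the orthogonal roots $\alpha=a_1+a_2$, $\gamma=a_1-a_2$. By transitivity this holds for all orthogonal pairs. The roots orthogonal to $\alpha$ span $Q(E_7)\cap\alpha^\perp$, so $\partial_\alpha u(m)$ depends only on $(\alpha|m)$.

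Let $(\alpha|\gamma)=1$. The sublattices orthogonal to $\alpha$ and to $\gamma$ together span $Q(E_7)$. Hence $\partial_\alpha\partial_\gamma u$ does not depend on $m$. It is the ratio of consecutive values of $\partial_\alpha u$, so it does not depend on $\gamma$, and by symmetry it does not depend on $\alpha$. By the connectedness in Remark \ref{rem.edge}, it is one element $g_1\in\mathcal M^\times$ for all such pairs.

All first differences of $u(m)g_1^{-(m|m)/2}$ are then independent of $m$. So this map is a constant times a character of $Q(E_7)$. The character extends to $Q(E_8)=Q(E_7)\oplus\Z\omega$, where $\omega\in\Lambda$. Thus $u$ is the restriction of a gauge factor $g$, and $\uptau/g$ is of the form $\uptau_{A,B}$ by part (1).

A gauge factor equal to $1$ on $D_0$ has $g_1=1$ and $\chi$ trivial on $Q(E_7)$. Such factors are exactly the functions equal to $f(s)^n$ on $D_n$, with $f\in\mathcal M^\times$. By homogeneity they send $\uptau_{A,B}$ to $\uptau_{fA,fB}$.
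\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.ORG}]
Propositions \ref{prop.T} and \ref{prop.entire} do not use \eqref{lenspar}. The proof of parts (1) and (2) applies with orbits labelled by a point of $H$ in place of $s$. The resulting $A,B$ are $\delta Q(E_7)$-periodic, because labels in the same orbit give the same restriction of $\uptau$.

Both $\Phi$ and $\widetilde\Phi/G$ are $Q(E_7)$-periodic. By uniqueness of $A,B$, the solution has index $l$ exactly when $A/G^l$ and $B/G^{l-1}$ are $Q(E_7)$-periodic. This says that $A$ and $B$ are theta functions of type $E_7$, of levels $l$ and $l-1$. Those of level $0$ are constant, and those of negative level vanish. The $W$-invariant ones have Hilbert series $\prod_d(1-z^d)^{-1}$, where $d$ runs through $1,1,2,2,2,3,3,4$ \cite{Looijenga}.
\end{proof}

\appendix

\section{Derivation of the Factorisation Formula}\label{app}

We prove Theorem \ref{thm.fact} by integrating a Cauchy kernel identity. The method is modelled on twisted period relations \cite{CM}, and kernel identities of this kind appear in \cite{KNS}. Throughout, $\epsilon=(-1)^{2m_0}$.

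\subsection{The Integrand}

The function
\[
F(z;y)=e(2z^2/\delta)\,[2z]_\rho\prod_j\Gamma(y_j+\tfrac\rho2\pm z)
\]
is odd in $z$. By \eqref{gamma} and $y\in H$,
\begin{equation}\label{F}
N(y)F(z+\tfrac\rho2;y)=\Delta(z;y)\frac{\prod_j\br{y_j+z}}{\br{2z}} .
\end{equation}
In the $k$th term of $I$ put $u=z+\sigma k$, $u'=z-\tau k$ and $w=u'-\rho'/2$. Then $y_j+u=s_j+w+\delta(m_j+k)$, and $\sum_j(m_j+k)$ is even. So \eqref{F} and its primed version show that
\begin{equation}\label{L}
L_k:=N'(s)F'(u';s)\frac{\Delta(u;y)}{\br{2u}}=N(y)F(u+\tfrac\rho2;y)\frac{\Delta'(w;s)}{\br{2w}} .
\end{equation}

The polynomial $\phi_e$ is cubic, vanishes at the origin, and is odd about $(\frac\delta2,\frac r2)$. Hence, with $Z=(z,k)$, the difference $\phi_e(Y+Z)+\phi_e(Y-Z)-2\phi_e(Y)$ is affine in $Y$ and vanishes at $Y=(\frac\delta2,\frac r2)$. The points $(x_j,m_j)$ have mean $(\frac\delta4,\frac r4)$, so the sum of these differences over $j$ is $\phi_e(2Z)+\phi_e(-2Z)$. The exponential factors in the integrand of $I$ thus combine to $\exp(2\sum_j\phi_e(x_j,m_j))$. Moreover,
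\[
\frac1{\Gamma(\pm2u)\Gamma'(\rho'\pm2u')}=-[2u]_\rho[2u']_{\rho'}\frac{[2u]_\delta}{[2u']_\delta},\qquad \br{2u}=\epsilon\br{2u'}.
\]
It follows that
\begin{equation}\label{Ihat}
\hat I=\epsilon\,\frac{(p;p)(p';p')}2\sum_{k\in(m_0+\Z)/r\Z}\int L_k\,dz .
\end{equation}

\subsection{Reduction to Straight Contours}

For fixed $s$, both sides of \eqref{fact1} satisfy \eqref{up} and \eqref{down} in $y$. For the right side this was shown in Section \ref{sec.int}. For the left side, repeat the proof of Proposition \ref{prop.V}(2) with the first form in \eqref{L}, which depends on $y$ only through $\Delta(u;y)$. The map $z\mapsto-z-\delta$ is replaced by $(z,k)\mapsto(-z-\tau,-k-1)$. This sends $(u,u')$ to $(-u-\delta,-u')$, preserves $F'(u';s)/\br{2u}$, and exchanges the two families of poles. The summand is $r$-periodic in $k$, because $\psi$ has the same multiplier as $1/\theta_\rho(a\pm u)$.

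By Remark \ref{rem.edge}, it suffices to prove \eqref{fact1} on one edge of integral vectors $m$ and one edge of half-integral vectors $m$. We take $m=rv_b+\nu$. In the first case $\nu$ is $rv_0$ or $(r-1)v_0+v_1$. In the second case $\nu$ is $(r-1)v_0$ plus a vector with five entries $\frac12$ and three entries $-\frac12$, for two such vectors differing by a transposition.

For these $m$ it suffices, by analytic continuation, to treat an open set of $(\sigma,\tau,x)$. Assume that $4\im\rho'<\im\delta$. We have
\[
y-\rho v_b=(s-\rho'v_a)+\delta\nu+\rho'(v_a+v_b-\phi).
\]
The negative imaginary parts of the entries of $\delta\nu+\rho'(v_a+v_b-\phi)$ total at most $\frac32\im\delta+3\im\rho'$ in absolute value. This is less than $\im(2\delta+\rho')$, and $2\delta+\rho'$ is the sum of the entries of $s-\rho'v_a$. So on a non-empty open set, all entries of $y-\rho v_b$ and of $s-\rho'v_a$ have positive imaginary part. There the four integrals on the right of \eqref{fact1} can be taken along $[0,1]$.

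\subsection{Kernel Identity}

Put $c=\delta m_0-\rho'/2$, so that $y_j=s_j+c+\delta(m_j-m_0)$. Consider
\[
\Omega(\zeta)=\frac{\br{z\pm y_a}\br{w\pm s_b}\prod_j\br{y_j+\zeta}}{\br{\zeta\pm z}\br{\zeta\pm y_a}\br{\zeta+c\pm w}\br{\zeta+c\pm s_b}},
\]
where $z,w$ are now independent variables. This function is $\delta$-periodic. Its Gaussian factors combine to a constant times $e((2r+2-4m_0)\zeta)$, so it is also $1$-periodic. The poles at $\zeta=-y_a$ and $\zeta+c=-s_b$ cancel against the numerator. The residues at $\zeta=\pm z$, $\zeta+c=\pm w$, $\zeta=y_a$ and $\zeta+c=s_b$ sum to zero, which gives
\begin{multline}\label{kernel}
R(z,w)+R(-z,w)+S(z,w)+S(z,-w)\\
=\epsilon\big(h'_{ab}(w;s)+(-1)^rh_{ba}(z;y)\big),
\end{multline}
where
\[
R=\frac{\br{w\pm s_b}\prod_j\br{y_j+z}}{\br{2z}\br{z+c\pm w}\br{z+c\pm s_b}},\qquad
S=\frac{\br{z\pm y_a}\prod_j\br{s_j+w}}{\br{2w}\br{w-c\pm z}\br{w-c\pm y_a}} .
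\]
For the last two residues we used the relations
\begin{gather*}
y_a+c=s_a-\rho'+\delta(m_a+m_0),\qquad y_j+y_a=s_j+s_a-\rho'+\delta(m_j+m_a),\\
s_b-c=y_b-\rho+\delta(r-m_b-m_0),\qquad s_j+s_b=y_j+y_b-\rho+\delta(r-m_j-m_b).
\end{gather*}

\subsection{Integration}

Multiply \eqref{kernel} by $\kappa\kappa'\Delta(z;y)\Delta'(w;s)$ and integrate over $[0,1]^2$. The right side becomes $\epsilon$ times the right side of \eqref{fact1}. The left side becomes $2\kappa\kappa'\iint\Delta\Delta'(R+S)$.

Put $\eta=\im\rho'/(2\im\delta)$, so that $0<\eta<\frac18$. By \eqref{F}, with $u'=w+\rho'/2$,
\[
\Delta'(w;s)S=\frac{N'(s)\br{z\pm y_a}F'(u';s)}{\br{u'-\delta m_0\pm z}\br{u'-\delta m_0\pm y_a}} .
\]
This is odd and $1$-periodic in $u'$. So its integral along $\im u'=\frac12\im\rho'$ is $-\pi\ii$ times the sum of its residues in the strip $|\im u'|<\frac12\im\rho'$. The last denominator only changes $\Gamma'(s_a+\frac{\rho'}2\pm u')$ into $\Gamma'(s_a-\frac{\rho'}2\pm u')$, up to an exponential. The gamma functions then have no poles in the closed strip. The remaining poles are $u'=\pm(z-\delta k)$ with $k\in m_0+\Z$ and $|k|<\eta$, and opposite poles have equal residues. By \eqref{angle},
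\[
\int_0^1\Delta'(w;s)S\,dw=\frac{N'(s)}{(q;q)^2}\sum_{|k|<\eta}\frac{F'(z-\delta k;s)}{\br{2z}} .
\]
The same argument in the variable $z+\rho/2$, using $\im y_b>\im\rho$, gives
\[
\int_0^1\Delta(z;y)R\,dz=\frac{N(y)}{(q;q)^2}\sum_{|k+r/2|<r/2-\eta}\frac{F(w+\delta(k+\frac r2);y)}{\br{2w}},
\]
again with $k\in m_0+\Z$.

Multiply the first formula by $\Delta(z;y)$ and the second by $\Delta'(w;s)$. By the two forms in \eqref{L}, each term becomes $L_k/(q;q)^2$. It is integrated along $\im u=0$ in the first case and along $\im w=0$ in the second. These contours are separating, because $\im y_j,\im s_j>0$ and the arguments of $F'$ and $F$ lie in their strips. The two ranges of $k$ together give all $k\in m_0+\Z$ with $\eta-r<k<\eta$, which is a full period. Since $2\kappa\kappa'/(q;q)^2=\frac12(p;p)(p';p')$, comparison with \eqref{Ihat} proves \eqref{fact1}.

To deduce \eqref{fact2} we must show that $C'_{ab}(s)+(-1)^rC_{ba}(y)=\vartheta_r(s)$. The vectors $\xi$ belonging to $y$ and $s$ differ by $\delta(m-\frac r2\phi)\in\delta Q_r$. With $k'=-k-r$ we have $\rho+k\delta=-(\rho'+k'\delta)$ and $c_k=(-1)^rc'_{k'}$. Using $(1-Y^{-1})^{-1}=1-(1-Y)^{-1}$ and \eqref{Cshift}, we find
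\[
(-1)^rC_k^{-\lambda}(y)=\Theta'_{k'}(s)-C'^{\,\lambda}_{k'}(s)=-C'^{\,\lambda}_{k'-2}(s).
\]
The required sum is therefore $C'^{\,\lambda}_{-1}+C'^{\,\lambda}_{-2}-C'^{\,\lambda}_{-r}-C'^{\,\lambda}_{-r-1}$. By \eqref{Cshift} it telescopes to $\sum_{k=1}^{r-1}\Theta'_{-k}$. \qed

\end{document}
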